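\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\br{\mathbb R}
\def\bc{\mathbb C}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\fu{\mathfrak u}
\def\p{\partial}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\pr{{\rm pr}}
\def\mand{\quad\mbox{and}\quad}
\def\bp{\begin{pmatrix}}
\def\ep{\end{pmatrix}}

\begin{document}

\title[Universality of the crown]{Universality of the crown for duality of orbits on real flag manifolds}
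\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $H'$ be associated symmetric subgroups of a real semisimple Lie group $G$. For an $H$-orbit $S$ on a flag manifold $G/P$ with dual $H'$-orbit $S'$, let $C(S)$ be the set of $x\in G$ such that $xS\cap S'$ is non-empty and compact. For the triple $(G_\bc,K_\bc,G_\br)$, Gindikin and Matsuki conjectured that $C(S)$ produces the Akhiezer-Gindikin domain, and Matsuki completed the proof in 2004. We solve the problem for every semisimple symmetric pair, every $P$ and every $S$. The largest domain in $C(S)$ containing the identity is always the same domain $D$, apart from an explicit family of orbits, for which we compute it. For spaces of Cayley type this family contains orbits which are neither open nor closed; this never happens in the complex case. The argument does not use the classification of symmetric pairs, and it includes a new proof of the original conjecture.
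\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected linear real semisimple Lie group with an involution $\sigma$. Choose a Cartan involution $\theta$ commuting with $\sigma$ and put $\tau=\sigma\theta$. The identity components $H$ of $G^\sigma$ and $H'$ of $G^\tau$ are called associated symmetric subgroups. Both have finitely many orbits on a flag manifold $X=G/P$, where $P$ is any parabolic subgroup of $G$. Matsuki's duality (\cite{M1,M2,M3}) pairs each $H$-orbit $S$ with the unique $H'$-orbit $S'$ for which $S\cap S'$ is non-empty and compact. We ask how far $S$ can be moved without destroying this relation. Following \cite{GM}, put
$$C(S)=\{x\in G\mid xS\cap S'\mbox{ is non-empty and compact}\}.$$
A subscript $0$ on a subset of $G$ will denote the connected component of the identity.

Write $\fg=\fk\oplus\fm=\fh\oplus\fq=\fh'\oplus\fq'$ for the eigenspace decompositions of $\theta$, $\sigma$ and $\tau$. Let $\ft$ be a maximal abelian subspace of $\fk\cap\fq$. In \cite{M4} Matsuki introduced the open set
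$$D=H'T^+H,\qquad T^+=\exp\ft^+,$$
where
$$\ft^+=\{Y\in\ft\mid |\alpha(Y)|<\pi/2\mbox{ for all weights $\alpha$ of $\ft$ in }\fm_\bc\}.$$
We call $D$ the crown of the pair.

The classical case is $(G,H,H')=(G_\bc,K_\bc,G_\br)$. Here $D$ is the Akhiezer-Gindikin domain \cite{AG}, and for closed $S$ the set $C(S)_0$ is the cycle space of Wells and Wolf \cite{WW}. Gindikin and Matsuki conjectured in \cite{GM} that $C(S)_0=D$ for all $S\ne X$ of nonholomorphic type. Closed orbits were treated in \cite{WZ1,WZ2,HW,FH,M5} and open orbits in \cite{B,H,M5}. For the remaining orbits the conjecture was proved in \cite{M6} for non-Hermitian $G_\br$ and in \cite{M7} for Hermitian $G_\br$; see also \cite{HN}.

Much less is known for general pairs. Matsuki proved in \cite{M4} that $D\subset C(S)_0$ if $S$ is open or closed; see \cite{OS} for an application. In Sections 2 and 3 of \cite{M5} he described the boundary $\p D$ for all pairs and obtained, under additional conditions, an intersection of two particular closed orbits at its points. He deduced the equality $C(S)_0=D$ only in the classical case. The existing proofs of that equality rest on complex hypersurfaces, or on the connectedness of closed $G_\br$-invariant subsets of $P^1(\bc)$. Neither tool is available for real groups, where an invariant subset of $P^1(\br)$ can consist of two points for $H$ and for $H'$ at the same time.

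In this paper we solve the problem for all pairs. It splits along the minimal $\sigma$-stable ideals of $\fg$, and $S=X$ if $\fg$ is compact or $\sigma\in\{1,\theta\}$. So we assume throughout:
\begin{equation}\label{irr}
\mbox{$\fg$ is noncompact, has no nonzero proper $\sigma$-stable ideal, and $\sigma\ne1,\theta$.}
\end{equation}
Then there are two possibilities (\cite{HO} Section 1.3). Either $\fq$ is an irreducible real $\fh$-module, or $G/H$ is para-Hermitian. In the second case there is a $Z\in\fm\cap\fh$ such that $\ad Z$ has the eigenvalues $0,1,-1$ with eigenspaces $\fh,V_+,V_-=\theta V_+$, and $V_\pm$ are the only nonzero proper submodules of $\fq$. Thus the connected subgroups containing $H$ are $H$, $G$ and, in the para-Hermitian case, $H\exp V_\pm$. The same holds for $H'$, with the notation $Z'$, $V'_\pm$. The pair is of Cayley type when both $\fq$ and $\fq'$ are reducible.

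\begin{definition}
Let $Q_S$ be the largest connected subgroup containing $H$ such that $S$ is open in $Q_SS$. Let $Q'_S$ be the largest connected subgroup containing $H'$ such that $S'$ is open in $Q'_SS'$. We call $S$ {\em exceptional} if $Q_S\ne H$ and $Q'_S\ne H'$. Put
$$D(S)=\begin{cases} H'(Q_S\cap Q'_S)H & \text{if $S$ is exceptional,}\\ D & \text{otherwise.}\end{cases}$$
\end{definition}

As in \cite{HN}, we consider the largest connected open subset of $C(S)$ containing the identity. Our main result is the following.

\begin{theorem}\label{main}
For every parabolic subgroup $P$ of $G$ and every $H$-orbit $S$ on $G/P$ we have
$$({\rm Int}\,C(S))_0=D(S).$$
In particular, if neither $G/H$ nor $G/H'$ is para-Hermitian, then this domain is $D$ for all $S\ne X$.
\end{theorem}

\begin{remark}\label{types}
The exceptional orbits are of the following kinds.

(a) \ $Q_S=Q'_S=G$. Then $S=X$ and $D(S)=G$.

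(b) \ $Q_S\ne G=Q'_S$. Then $S$ is a closed $Q_S$-orbit and $D(S)=H'Q_S$. In the classical case these are the orbits of holomorphic type.

(b$'$) \ $Q_S=G\ne Q'_S$. Then $S'$ is a closed $Q'_S$-orbit and $D(S)=Q'_SH$.

(c) \ $Q_S\ne G\ne Q'_S$. Then the pair is of Cayley type, $S$ is neither open nor closed, and $D(S)=H'Q_S\cap Q'_SH$.

Orbits of kind (c) exist already for $Sp(2,\br)$ (Section 6), and their domains are strictly larger than $D$. So the theorem of \cite{M7} on non-closed orbits does not carry over verbatim. Theorem \ref{main} says exactly where it fails.
\end{remark}

The passage to the interior is unnecessary in most cases of interest.

\begin{theorem}\label{main2}
We have $C(S)_0=D(S)$ under each of the following conditions.

{\rm (i)} \ $S$ is open, closed or exceptional.

{\rm (ii)} \ $P$ is a minimal parabolic subgroup.

{\rm (iii)} \ One of $H$ and $H'$ has no orbit of codimension one on the flag manifold of minimal parabolic subgroups.
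\end{theorem}

\begin{remark}
For the other orbits we do not decide whether $C(S)$ can touch $\p D$. We prove that $C(S)\cap\p D$ is nowhere dense in $\p D$, and that for $x$ in this set $xS$ and $S'$ would be non-transversal at every common point.
\end{remark}

\begin{corollary}\label{cor}
{\rm (i)} \ Let $S\ne X$ be open. Then the generalized Iwasawa domain $\{x\mid S'\subset xS\}_0$ of \cite{M4} equals $D$, unless $S'$ is invariant under one of the groups $H'\exp V'_\pm$.

{\rm (ii)} \ The Gindikin-Matsuki conjecture holds.
\end{corollary}

\begin{proof}
For open $S$ the orbit $S'$ is compact and connected, so $C(S)=\{x\mid S'\subset xS\}$. Hence (i) follows from Theorem \ref{main2} (i). In the classical case with $G_\br$ simple, $\fq'=i\fg_\br$ is irreducible, so only the kinds (a) and (b) occur. The orbits of $K_\bc$ have even real codimension, and Theorem \ref{main2} (iii) gives (ii).
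\end{proof}

The main step is to show that the intersections degenerate along the whole boundary.

\begin{theorem}\label{escape}
Let $S$ be non-exceptional and $x\in\p D$. Then there are $y_n\in D$ tending to $x$ and points $z_n\in y_nS\cap S'$ tending to a point outside $xS\cap S'$.
\end{theorem}

Section 2 shows that the configuration of orbits is constant over $D$, and locates explicit points of $yS\cap S'$. In Section 3 we attach to a generic point of $\p D$ a subalgebra $\mathfrak{sl}(2,\br)$ of minimal size. Such reductions to $\mathfrak{sl}(2)$ at the boundary go back to \cite{FH,M5,M7}. The new point is that a minimal one can be rotated into the direction of any extremal weight. In Section 4 we use this freedom to drive the explicit points to infinity. The theorems are proved in Section 5, and Section 6 contains an example.

\section{Intersections of orbits over $D$}

Put $K=G^\theta$, $K_H=K\cap H=K\cap H'$ and
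$$\fg_0=\fk\cap\fh,\quad \fg_1=\fm\cap\fh,\quad \fg_2=\fm\cap\fq,\quad \fg_3=\fk\cap\fq.$$
Then $\fh'=\fg_0\oplus\fg_2$ and $\fq'=\fg_1\oplus\fg_3$. Let $B$ be the Killing form. We use the inner product $\langle Y_1,Y_2\rangle=-B(Y_1,\theta Y_2)$, and identify weights with vectors by means of it.

Replacing $\sigma$ by $\tau$ and $x$ by $x^{-1}$ exchanges $(H,S,\fq,\fg_1)$ with $(H',S',\fq',\fg_2)$. It turns $C(S)$, $D$ and $D(S)$ into their inverses. The statement obtained from a given one in this way is called its {\em mirror}.

For $\xi\in\fm$ let $\fl(\xi)$ be the kernel of $\ad\,\xi$ and $\fn(\xi)$ the sum of its positive eigenspaces. Put $\fp(\xi)=\fl(\xi)\oplus\fn(\xi)$, and let $P(\xi)=L(\xi)N(\xi)$ be the corresponding parabolic subgroup. We use the following facts from \cite{M1,M2,M3}. There is a point $o\in S\cap S'$ whose stabilizer is $P(\eta)$ with
$$\eta=\zeta+\zeta',\qquad \zeta\in\fg_1,\quad\zeta'\in\fg_2,\quad[\zeta,\zeta']=0.$$
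The set $I=S\cap S'$ is the connected orbit $K_Ho$. For any two $H$-orbits,
\begin{equation}\label{dual}
S_1\cap S'_2\ne\emptyset\iff S_2\subset S_1^{cl}\iff S'_1\subset {S'_2}^{cl}.
\end{equation}
We fix $o$ and $\eta$. For $z=go$ put $\fn_z=\Ad(g)\fn(\eta)$. The conormal spaces at $z$ to the orbits of $xHx^{-1}$ and $H'$ are $\fn_z\cap\Ad(x)\fq$ and $\fn_z\cap\fq'$.

For $\xi\in\fm$ define $\chi_\xi(ko)=B(\xi,\Ad(k)\eta)$ for $k\in K$. The flow $\exp t\xi$ on $X$ is a gradient flow of $\chi_\xi$ (\cite{DKV}). So its trajectories converge, and $\chi_\xi$ increases strictly along the non-constant ones. Since $\Ad(P(\eta))\eta\subset\eta+\fn(\eta)$, we have
\begin{equation}\label{chi}
\chi_\xi(go)=B(\xi,\Ad(g)\eta)\quad\mbox{whenever $g\in G$ and $\exp\br\xi$ fixes $go$.}
\end{equation}

Write $R=P(\zeta)$, $L=L(\zeta)$, $N=N(\zeta)$, $\fl=\fl(\zeta)$ and $\fn=\fn(\zeta)$. Note that $\fn\cap\fq'=0$ because $\tau\zeta=-\zeta$. Let $\pr:Ro\to Lo$ be the projection $z\mapsto\lim_{t\to\infty}\exp(-t\zeta)z$, whose fibers are the $N$-orbits. Put
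$$S_R=(H\cap R)o\mand S_L=(H\cap L)o.$$

\begin{lemma}\label{cell}
{\rm (i)} \ $H\cap P(\eta)\subset R$, and $\fn_z\cap\fq\subset\fn$ for all $z\in S_R$.

{\rm (ii)} \ $S_R=\pr^{-1}(S_L)$. This set is closed in $S$ and open in $Ro$. The map $lo\mapsto\Ad(l)\zeta'$ $(l\in H\cap L)$ is well defined and continuous on $S_L$.

{\rm (iii)} \ $S\cap Ro=S_R$, and every $H$-orbit meeting $Ro$ has dimension at most $\dim S$.
\end{lemma}

\begin{proof}
(i) \ The elements $\eta$ and $\sigma\eta$ commute and have the sum $2\zeta$. Hence $P(\eta)\cap P(\sigma\eta)\subset R$ and $\fn(\eta)\cap\fn(\sigma\eta)\subset\fn$.

(ii) \ If $Y\in\fp(\zeta)$ is a joint eigenvector of $\ad\,\zeta$ and $\ad\,\zeta'$, then $Y$ or $\sigma Y$ lies in $\fp(\eta)$. Therefore
\begin{equation}\label{sum}
\fu=(\fu\cap\fh)+(\fu\cap\fp(\eta))
\end{equation}
for every subspace $\fu\subset\fp(\zeta)$ stable under $\sigma$, $\ad\,\zeta$ and $\ad\,\zeta'$. Taking $\fu=\fp(\zeta)$, we see that $S_R$ is open in $Ro$. Taking $\fu=\fn$, we get $(H\cap N)o=No$, because the orbits of a unipotent group on $No$ are closed. So $S_R=NS_L$. By (i), $S_R$ is a fiber of a map $S\to H/(H\cap R)$. Finally $H\cap L\cap P(\eta)\subset P(\zeta')\cap P(-\zeta')$ centralizes $\zeta'$.

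(iii) \ An $H$-orbit meeting $Ro$ has dimension at most $\dim H/(H\cap R)+\dim Ro=\dim S$. Let $z\in S\cap Ro$. Since $H=K_H(H\cap R)$, we have $rz=ko$ with $r\in H\cap R$ and $k\in K_H$. On $Ro$ we have $\chi_\zeta\ge\chi_\zeta\circ\pr=|\zeta|^2$. Hence $B(\zeta,\Ad(k)\zeta)=\chi_\zeta(ko)\ge|\zeta|^2$. So $k\in L$ and $z\in S_R$.
\end{proof}

\begin{proposition}\label{iso}
Let $y\in D$.

{\rm (i)} \ There is a diffeomorphism of $X$ which preserves every $H'$-orbit and maps every $H$-orbit $S_1$ onto $yS_1$. In particular $yS\cap S'$ is non-empty, compact and connected, so $D\subset C(S)$.

{\rm (ii)} \ $y\in H'P(\xi)$ for all $\xi\in\fg_1$.

{\rm (iii)} \ $yRo\cap S'\subset yS_R$.
\end{proposition}

\begin{proof}
For $a\in T^+$ the space $\fq'\cap\Ad(a)\fq$ is fixed pointwise by $\theta\Ad(a)^{-2}$, and this automorphism fixes no nonzero vector of $\fm$. So the space lies in $\fk$ (\cite{M4} Lemma 2). Therefore
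\begin{equation}\label{nonil}
\fq'\cap\Ad(y)\fq\mbox{ contains no nonzero nilpotent element for }y\in D.
\end{equation}
Consequently the evaluation map $\fh'\oplus\Ad(y)\fh\to T_zX$ is onto for all $z\in X$.

Join $e$ to $y$ by a smooth path $y_t$ in $D$. We can choose $A(t,z)\in\fh'$, smooth in $(t,z)$, such that $A(t,z)-\dot y_ty_t^{-1}$ has the same value at $z$ as an element of $\Ad(y_t)\fh$. Along a solution of $\dot z=A(t,z)\cdot z$, the point $z(t)$ stays in one $H'$-orbit and $y_t^{-1}z(t)$ stays in one $H$-orbit. The time-one map gives (i).

On $G/P(\xi)$ the $H$-orbit of the base point is a $K_H$-orbit, so it lies in the $H'$-orbit of the base point. Hence (i) implies (ii), which is due to Matsuki \cite{M4}.

If $z\in yRo\cap S'$ and $S_1=Hy^{-1}z$, then $S_1\cap S'\ne\emptyset$ by (i). So $S\subset S_1^{cl}$ by \eqref{dual}. Lemma \ref{cell} (iii) gives $S_1=S$ and $y^{-1}z\in S_R$.
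\end{proof}

The proofs of (i) and (ii) do not use \eqref{irr}. They apply to every connected reductive subgroup of $G$ stable under $\sigma$ and $\theta$.

\begin{definition}
We say that $S$ is {\em stable} at $x\in D^{cl}$ if the following holds: whenever $y_n\in D$ tends to $x$ and $z_n\in y_nS\cap S'$ converges, the limit lies in $xS\cap S'$.
\end{definition}

This notion is invariant under $H'\times H$ and under the mirror. If $S$ is stable at $x$, the limits in question form a compact subset of $xS\cap S'$. Since orbits are locally closed, there are then a neighborhood $U$ of $x$ and compact sets $\Gamma\subset S$, $\Gamma'\subset S'$ such that
\begin{equation}\label{bdd}
yS\cap S'\subset y\Gamma\cap\Gamma'\quad\mbox{for all }y\in U\cap D.
\end{equation}
In particular stability is an open condition on $D^{cl}$.

\begin{lemma}\label{persist}
Let $x\in D^{cl}\cap C(S)$. Then $S$ is stable at $x$ in each of the following cases.

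{\rm (a)} \ $xS$ and $S'$ are transversal at some common point.

{\rm (b)} \ $S$ is open or closed, or $P$ is minimal.

{\rm (c)} \ Condition {\rm (iii)} of Theorem \ref{main2} holds.
\end{lemma}

\begin{proof}
Let $y_n\in D$ tend to $x$. Passing to a subsequence, we may assume that the connected sets $y_nS\cap S'$ converge in the Hausdorff metric. The limit is a connected subset of $xS^{cl}\cap{S'}^{cl}$, and $xS\cap S'$ is open and closed in the latter set. So it suffices to show that the limit meets $xS\cap S'$. (This use of connectedness is taken from \cite{HN,M6}.) In case (a) this follows from the implicit function theorem.

(b) \ If $S$ or $S'$ is open, then (a) holds. Let $P$ be minimal. We may assume $o\in xS\cap S'$ and $x\in P(\eta)$. Both $\eta$ and $\sigma\eta=-\tau\eta$ are regular, so $\fn(\eta)$ is the direct sum of
$$\fn_1=\fn(\eta)\cap\fn(\sigma\eta)\mand\fn_2=\fn(\eta)\cap\fn(\tau\eta).$$
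Since $P(\eta)=(\exp\fn_2)L(\eta)(\exp\fn_1)$, we have $\Ad(x)\fn_1\cap\fn_2=0$. The two conormal spaces at $o$ lie in $\Ad(x)\fn_1$ and $\fn_2$, so (a) holds.

(c) \ By the mirror we may assume that $H'$ has no orbit of codimension one. This then holds on $G/R$ as well. So the open orbit $O=H'R/R$ has a complement of codimension at least two. Replacing $x$ by an element of $xH$, we may assume $xo\in S'$. Consider the manifold
$$\mathcal B=\{(gR,z)\mid z\in gRo\cap S'\}$$
and its first projection $f$. It is a homogeneous bundle over $S'$ with the connected real analytic fiber $P(\eta)R/R$, and this fiber meets $O$. Hence $f^{-1}(O)$ is dense in $\mathcal B$. By equivariance $f$ is a submersion over $O$.

By Lemma \ref{cell} (ii) the set $\mathcal Y=\{xR\}\times(xS_R\cap S')$ is non-empty, compact and open in $f^{-1}(xR)$. Choose a relatively compact open set $\mathcal W\supset\mathcal Y$ with $\mathcal W^{cl}\cap f^{-1}(xR)=\mathcal Y$. Choose a connected open neighborhood $O_1$ of $xR$ disjoint from $f(\p\mathcal W)$. Then $f(\mathcal W)\cap O_1\cap O$ is non-empty, open and closed in the connected set $O_1\cap O$, so it is all of this set. By Proposition \ref{iso} (ii) there are points $(y_nR,z_n)\in\mathcal W$ for large $n$. By Proposition \ref{iso} (iii) we have $z_n\in y_nS\cap S'$. A subsequence converges to a point of $\mathcal Y$.
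\end{proof}

\section{Generic points on the boundary of $D$}

\begin{lemma}\label{comm}
Let $A_1\in\fg_1$ and $A_2\in\fg_2$. If $[\Ad(k)A_1,A_2]=0$ for all $k\in K_H$, then $A_1=0$ or $A_2=0$.
\end{lemma}

\begin{proof}
Let $\fu$ be the span of $\Ad(K_H)A_1$. It commutes with its orthogonal complement in $\fg_1$, so $\fu+[\fu,\fu]$ is a $\theta$-stable ideal of $\fh$. The centralizer of this ideal in $\fq$ is a $\theta$-stable submodule containing $A_2$. If $A_2\ne0$, it is $\fq$. Since $\fq$ generates $\fg$, we get $\fu=0$.
\end{proof}

Let $\mu>0$ be the maximum of $\langle[A_1,A_2],A_3\rangle$ over unit vectors $A_i\in\fg_i$. Let $\fa_1\subset\fg_1$ and $\fa_2\subset\fg_2$ be maximal abelian subspaces. By computing the operator norm of $\ad A_i$, we see that $\mu$ is the greatest length of a weight in each of the three cases
$$\fa_1\mbox{ acting on }\fq,\qquad \fa_2\mbox{ acting on }\fq',\qquad \ft\mbox{ acting on }\fm_\bc.$$

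Call a weight {\em extremal} if it is a vertex of the convex hull of the weights. The extremal weights of an irreducible module of $\fh$, $\fh'$ or $\fk_\bc$, respectively, form one orbit of the restricted Weyl group. The irreducible constituents of $\fq$ and of $\fq'$ are permuted transitively by $\theta$. By \eqref{irr}, those of $\fm_\bc$ are permuted transitively by $\sigma$ and complex conjugation. Hence all extremal weights of all these constituents have length $\mu$.

A {\em triple} is an injective homomorphism $\varphi:\mathfrak{sl}(2,\br)\to\fg$ such that the images $e_1,e_2,e_3$ of
$$\bp1&0\\0&-1\ep,\qquad\bp0&1\\1&0\ep,\qquad\bp0&1\\-1&0\ep$$
lie in $\fg_1,\fg_2,\fg_3$. These three vectors have the same length, which is at least $2/\mu$. We call $\varphi$ {\em minimal} if the length is $2/\mu$. Put
$$E=\tfrac12(e_2+e_3)\in\fq,\qquad F=-\theta E,\qquad E'=\tfrac12(e_1-e_3)\in\fq'.$$
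Then $[e_1,E]=2E$ and $[e_2,E']=2E'$. The mirror of $(e_1,e_2,e_3)$ is $(e_2,e_1,-e_3)$; it exchanges $E$ and $E'$.

\begin{lemma}\label{triple}
Minimal triples exist. Let $\varphi$ be one of them.

{\rm (i)} \ $E$ and $E'$ lie in irreducible submodules $V\subset\fq$ and $V'\subset\fq'$.

{\rm (ii)} \ Let $\lambda$ be an extremal weight of $\fa_1$ in $V$ and $v\ne0$ a vector in the weight space $V^\lambda$. After conjugating $\varphi$ by an element of $K_H$ we have $E\in\br v$, and $e_1$ is a positive multiple of $\lambda$.

{\rm (iii)} \ If $e_3\in\ft$, then $\ft\cap e_3^\perp$ centralizes $\varphi$, and $-\frac\pi4e_3$ lies in the relative interior of a facet of $\ft^+$ orthogonal to $e_3$.
\end{lemma}

\begin{proof}
If $v\in\fq$ is a nonzero vector of extremal weight $\lambda$, then $[v,\theta v]$ lies in $\fa_1$ and is a nonzero multiple of $\lambda$. So a multiple of $v$ is the vector $E$ of a triple with $e_1=2\lambda/\mu^2$, which is minimal.

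Now let $\varphi$ be minimal. We may assume $e_1\in\fa_1$. Every weight of $\fq$ takes a value at most $\mu|e_1|=2$ on $e_1$, and equality holds only for $\mu e_1/|e_1|$. Hence $E$ is a weight vector with this extremal weight. If $\fq$ is reducible, then $Z\in\fa_1$, so $E\in V_+\cup V_-$. This and its mirror prove (i). The same inequality for $e_3$ shows that $e_1\pm ie_2$ are weight vectors of $\ft$, with weights parallel to $e_3$, and that all other weights of $\fm_\bc$ have absolute value less than $2$ on $e_3$. This proves (iii).

For (ii) we may assume $E\in V^\lambda$ by the action of the Weyl group. If $v_1\in V^\lambda$ is orthogonal to $E$, then $[F,v_1]\in\fh$ centralizes $\fa_1$ and is orthogonal to it. So it lies in the Lie algebra of $Z_{K_H}(\fa_1)$. The operator $\ad E\,\ad F$ is injective on the $2$-eigenspace of $\ad\,e_1$. Hence the $Z_{K_H}(\fa_1)$-orbit of $\br E$ is open in the projective space of $V^\lambda$. By the first paragraph this applies to every line in $V^\lambda$, so there is only one orbit. (This is Kostant's argument for transitivity on root spaces.)
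\end{proof}

We call $(V,V')$ the {\em type} of $\varphi$. All pairs $(V,V')$ occur, as we see by composing $\varphi$ with $\sigma$, $\tau$ and $\theta$.

\begin{definition}
Let $\varphi$ be a minimal triple with $e_3\in\ft$. Let $Y\in\ft\cap e_3^\perp$ be such that $Y-\frac\pi4e_3$ lies in the relative interior of a facet of $\ft^+$, and put $b=\exp Y$. The points of $H'(\exp F)bH$ are called {\em generic} of type $(V,V')$.
\end{definition}

For $0<s<1$ the following relations hold in $SL(2,\br)$:
\begin{align}
\exp sF&\in(\exp\br e_2)\exp(-sE)\exp(-\rho e_1), & e^{2\rho}&=(1-s^2)^{-1},\label{s1}\\
\exp sF&\in(\exp\br e_2)\exp(-\vartheta e_3)(\exp\br e_1), & 2\vartheta&=\arcsin s.\label{s2}
\end{align}
We also have
\begin{equation}\label{s3}
\Ad(\exp F)E=-2E',\qquad \exp(-F)\in(\exp\br e_1)\exp(-\theta E')(\exp\br e_2).
\end{equation}
By \eqref{s2}, $(\exp sF)b\in D$ for $s<1$ close to $1$. By \eqref{s3} and \eqref{nonil}, $(\exp F)b\notin D$. So generic points lie on $\p D$. The second relation in \eqref{s3} shows that the inverse of a generic point is generic for the mirror triple.

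\begin{lemma}\label{factor}
Let $\xi\in\fg_1$ satisfy $[\xi,E]\in\br E$. Then $b=h'u$ with $h'\in H'$ and $u\in P(\xi)$, both centralizing $\varphi$.
\end{lemma}

\begin{proof}
Let $G_\varphi$ be the identity component of the centralizer of $\varphi$. If $[\xi,E]=mE$, then $\xi_0=\xi-\frac m2e_1$ lies in its Lie algebra $\fg_\varphi$, and $G_\varphi\cap P(\xi_0)\subset P(\xi)$. The weights $\alpha$ of $(\fg_\varphi\cap\fm)_\bc$ vanish on $e_3$, so $|\alpha(Y)|=|\alpha(Y-\frac\pi4e_3)|<\pi/2$. Thus $b$ lies in the crown of $G_\varphi$. Apply Proposition \ref{iso} (ii) to $G_\varphi$ and $\xi_0$.
\end{proof}

\begin{proposition}\label{dense}
The generic points are dense in $\p D$.
\end{proposition}

\begin{proof}
Put $T=\exp\ft$ and $f_y=\tau\Ad(y)\sigma\Ad(y)^{-1}$. For $a\in T$ let $\fg^a$ be the fixed subalgebra of $f_a=\theta\Ad(a)^{-2}$. Let $\fs$ be its semisimple part and $\ft_0$ the intersection of its center with $\ft$. Let $J\subset H'\cap aHa^{-1}$ be the analytic subgroup for $\fs\cap\fh'$. We quote three facts from Section 2 of \cite{M5} (Lemma 2.3, formulas (2.4), (2.5) and Proposition 2.8).

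(1) \ $D\cap T=T^+(T\cap H)$.

(2) \ $\fg=(\fh'+\Ad(a)\fh)\oplus\ft_0\oplus(\fs\cap\fq')$.

(3) \ A dense subset of $\p D$ consists of points of the sets $H'(\exp A)aH$, where $a\in\p T^+$ and $A$ is a nilpotent element of $\fs\cap\fq'$ whose $J$-orbit has codimension one.

Let $x=(\exp A)a\in\p D$ be as in (3). The codimension of any $J$-orbit is at least the rank of the symmetric pair $(\fs,\fs\cap\fh')$. So $\ft\cap\fs$ is a line $\br e$, the space $\ft_0$ is a hyperplane, and $A\ne0$. Conjugating by $J$, we may take $A$ as small as we wish.

By (2) there are $A_n\to A$ in $\fs\cap\fq'$ and $Y_n\to0$ in $\ft_0$ with $y_n=\exp(A_n+Y_n)a\in D$. The automorphism $f_{y_n}$ is elliptic, and it is the commuting product of $f_a$ and $\Ad(\exp(-2A_n-2Y_n))$. Hence $A_n$ is elliptic. So it is $J$-conjugate to some $\varepsilon_ne$, and $\varepsilon_n\to0$. By (1) we may pass to a subsequence and multiply $a$ by an element of $T\cap H$ so that
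$$a=\exp Y_0,\quad Y_0\in\p\ft^+,\quad Y_0+\varepsilon_ne+Y_n\in\ft^+.$$
This changes neither $\fg^a$ nor $xH$. The weights of $\fm_\bc$ with the value $\pm\pi i/2$ on $Y_0$ are those of $(\fg^a\cap\fm)_\bc$, so they vanish on $\ft_0$. Hence there is only one pair $\pm\alpha$ of them. Thus $Y_0$ is interior to a facet and $\alpha$ is extremal. We may assume $\varepsilon_n>0$, so that $e$ points into $\ft^+$.

By \cite{Se} Lemma 1.4 we can conjugate $A$ by $J$ so that $A=-E'$ for a triple in $\fs$. Conjugating by $J\cap K$, we get $e_3\in\br e$. Since $|\alpha(e_3)|=2$ and $|\alpha|=\mu$, the triple is minimal.

We claim that $e_3$ can be taken to be a positive multiple of $e$. If $\dim(\fs\cap\fg_3)\ge2$, this is clear because $J\cap K$ is transitive on the unit sphere of $\fs\cap\fg_3$. Otherwise $B$ is Lorentzian on $\fs\cap\fq'$, and the connected group $J$ preserves the timelike cone containing $e$. As $A$ lies in the closure of this cone, $\langle A,e\rangle>0$. Since also $\langle A,e_3\rangle>0$, the claim follows.

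Thus $Y_0=Y-\frac\pi4e_3$ with $Y\perp e_3$. Finally $\exp(-E')\exp(-\frac\pi4e_3)\in(\exp F)(\exp\br e_1)$ in $SL(2,\br)$, so $x$ is generic.
\end{proof}

\section{Stability at a generic point}

The aim of this section is the following proposition.

\begin{proposition}\label{key}
Suppose that $S\ne X$ is stable at a generic point of type $(V,V')$. Then $\ad\,\zeta$ has no positive eigenvalue on $V$, and $\ad\,\zeta'$ has no positive eigenvalue on $V'$.
\end{proposition}

We may assume that the point is $(\exp F)b$. Take $U$ and $\Gamma$ as in \eqref{bdd} and put $\mathcal U=H'(U\cap D)K_H$. For $r\in R\cap\mathcal U$ we have $o\in rRo\cap S'$, so $r^{-1}o\in S_R$ by Proposition \ref{iso} (iii). Moreover $r^{-1}o\in S\cap r^{-1}S'\subset K_H\Gamma$. Since $S_R$ is closed in $S$,
\begin{equation}\label{star}
\{r^{-1}o\mid r\in R\cap\mathcal U\}\mbox{ is relatively compact in }S_R.
\end{equation}

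The set $\mathcal U$ is invariant under conjugation by $K_H$. So we are free to replace $(\varphi,b)$ by any $K_H$-conjugate, which we denote by the same letters. If $u$ is as in Lemma \ref{factor}, then \eqref{s1} shows that
\begin{equation}\label{rs}
(\exp sF)u\in\mathcal U\mand r_s=u\exp(-sE)\exp(-\rho e_1)\in\mathcal U
\end{equation}
for $s<1$ close to $1$. Here $\rho\to\infty$ as $s\to1$.

\begin{lemma}\label{two}
The following hold for every $K_H$-conjugate of $\varphi$.

{\rm (i)} \ If $[\zeta,E]=mE$ with $m>0$, then $[e_1,\zeta']=0$ and $E\in\fp(\eta)$.

{\rm (ii)} \ If $[\zeta,E]=0$, then $E'\notin\fn(\eta)$.
\end{lemma}

\begin{proof}
Take $u\in R$ from Lemma \ref{factor} with $\xi=\zeta$.

(i) \ We have $E\in\fn$ and $e_1\in\fl$, so $r_s\in R$. The component $\bar u$ of $u$ in $L$ centralizes $e_1$, and $\pr(r_s^{-1}o)=\bar u^{-1}\exp(\rho e_1)o$. Let $o_+$ be the limit of $\exp(\rho e_1)o$. By \eqref{star}, $\bar u^{-1}o_+=lo$ with some $l\in H\cap L$. This point is fixed by $\exp\br e_1$, so \eqref{chi} gives
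$$\chi_{e_1}(o_+)=\chi_{e_1}(lo)=B(e_1,\zeta+\Ad(l)\zeta')=B(e_1,\zeta)=\chi_{e_1}(o).$$
Hence $\exp\br e_1$ fixes $o$. This means $[e_1,\eta]=0$, and so $[e_1,\zeta']=0$. Now $r_s^{-1}o=u^{-1}\exp(se^{2\rho}E)o$. The orbit $(\exp\br E)o$ is closed in $No$, hence in $Ro$. So \eqref{star} forces it to be a point.

(ii) \ Here $\varphi$ takes values in $\fl$. By \eqref{star} and \eqref{rs}, the point $z=u^{-1}\exp(-F)o$ lies in $S_R$. If $E'\in\fn(\eta)$, then $E\in\fn_z$ by \eqref{s3}. So $E\in\fn$ by Lemma \ref{cell} (i), which contradicts $[\zeta,E]=0$.
\end{proof}

\noindent{\it Proof of Proposition \ref{key} when $\fq$ or $\fq'$ is reducible.} \
By the mirror we may assume that $\fq$ is reducible. Suppose that $\ad\,\zeta'$ has a positive eigenvalue on $V'$. By the mirror of Lemma \ref{triple} (ii) we may assume $[\zeta',E']=mE'$ with $m>0$. The mirror of Lemma \ref{two} (i) gives $[e_2,\zeta]=0$. As $Z$ is central in $\fh$, the element $\zeta$ also commutes with $[Z,e_2]=\pm e_3$. So it centralizes $\varphi$, and $E'\in\fn(\eta)$. This contradicts Lemma \ref{two} (ii). The assertion on $\zeta'$ follows.

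If $\fq'$ is reducible, the assertion on $\zeta$ is its mirror. If $\fq'$ is irreducible, then $\zeta'=0$, since the eigenvalues on $\fq'$ are symmetric about $0$. By the mirror of Lemma \ref{two} (ii), no conjugate of $E$ lies in $\fn(\zeta)$. Lemma \ref{triple} (ii) now gives the assertion on $\zeta$. \hfill$\square$

\bigskip
For the rest of this section we assume that $\fq$ and $\fq'$ are irreducible, and we will show that $S=X$. Take $\fa_1$ containing $\zeta$. The extremal weights of $\fq$ span $\fa_1$ and are symmetric about $0$.

\begin{lemma}\label{levi}
$\zeta'$ centralizes $\fq'\cap\fl(\zeta)$, and $\zeta$ centralizes $\fq\cap\fl(\zeta')$.
\end{lemma}

\begin{proof}
We prove the first statement; the second is its mirror. Decompose $[\fl,\fl]$ into minimal $\sigma$-stable ideals $\fl_j$, and denote components by the index $j$. Suppose that $\zeta'_j\ne0$ and $\fq'\cap\fl_j\ne0$ for some $j$. Then $\fl_j$ satisfies \eqref{irr}, and $\fa_1\cap\fl_j\ne0$. Let $K_j$ be the analytic subgroup for $\fg_0\cap\fl_j$. There is an extremal weight $\lambda$ of $\fq$ with $\lambda_j\ne0$ and $\lambda(\zeta)\ge0$. We may assume that $E$ has weight $\lambda$.

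If $\lambda(\zeta)>0$, then Lemma \ref{two} (i) applies to all $K_j$-conjugates of $\varphi$. It gives $[\Ad(k)\lambda_j,\zeta'_j]=0$ for all $k\in K_j$. This contradicts Lemma \ref{comm} for $\fl_j$.

If $\lambda(\zeta)=0$, then $\varphi$ takes values in $\fl_j$, and it is a minimal triple of $\fl_j$. The vector $\theta E'$ is an extremal weight vector of the irreducible module $\fq'$. So some $K_H$-conjugate $\tilde\varphi$ of $\varphi$ has $\tilde E'\in\br\theta E'$, and $\tilde\varphi$ is again a minimal triple of $\fl_j$. Every irreducible submodule of $\fq'\cap\fl_j$ contains $E'$ or $\theta E'$, and $\ad\,\zeta'_j$ has a positive eigenvalue on one of these submodules. By the mirror of Lemma \ref{triple} (ii) for $\fl_j$, a $K_j$-conjugate of $E'$ or $\tilde E'$ lies in $\fl\cap\fn(\zeta')\subset\fn(\eta)$. This contradicts Lemma \ref{two} (ii).
\end{proof}

\noindent{\it Proof of Proposition \ref{key} when $\fq$ and $\fq'$ are irreducible.} \
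It suffices to prove $\fn(\eta)\cap\fq'=0$. Together with its mirror, this says that $S'$ and $S$ are open. Then $S$ is open and closed by \eqref{dual}, so $S=X$.

Suppose that $\fn(\eta)\cap\fq'\ne0$. This space lies in $\fn(\eta)\cap\fn(\tau\eta)$, and it is not contained in $\fl$ by Lemma \ref{levi}. So $(\ad\,\zeta,\ad\,\zeta')$ has a joint eigenvalue $(m,m')$ with $m'>|m|>0$. Then $(|m|,-m')$ is a joint eigenvalue too. Hence $\fn\not\subset\fp(\eta)$.

By Lemma \ref{levi}, $\zeta'$ commutes with $\fa_1$. The roots of $\fa_1$ in $\fg$ form a root system (\cite{R}). Choose a positive system for which $\zeta$ is dominant, and let $R_0=L_0N_0\subset R$ be the corresponding parabolic subgroup, with $L_0=Z_G(\fa_1)$. If a root vector $Y$ lies in $\fl$, then $\zeta'$ commutes with $Y-\tau Y$, and hence with $Y$. Therefore $N_0\cap L$ fixes $o$, and $N_0o=No$ is closed in $Ro$.

The simple root spaces generate $\fn_0$. So there is a simple root $\beta$ with $\fg^\beta\not\subset\fp(\eta)$, and necessarily $\beta(\zeta)>0$. Extend $\fa_1+\br\zeta'$ to a maximal abelian subspace $\fa$ of $\fm$. It is $\sigma$-stable. There is a root $\gamma=\beta+\beta'$ of $\fa$, with $\beta'\perp\fa_1$, such that $\gamma(\eta)<0$. For a nonzero root vector $Y_\gamma$ put
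$$W=Y_\gamma+\sigma Y_\gamma\in\fh\cap\fg^\beta\mand W'=Y_\gamma-\sigma Y_\gamma\in\fq\cap\fg^\beta.$$
Since $\beta'\ne0$, neither vector lies in $\fp(\eta)$. Choose a positive extremal weight $\lambda$ of $\fq$ which is not orthogonal to $\beta$. There are three cases.

\smallskip
{\it Case 1}: $\lambda=\beta$. We may assume $E\in\br W'$. This contradicts Lemma \ref{two} (i).

\smallskip
{\it Case 2}: $\lambda=2\beta$. The vector $[Y_\gamma,\sigma Y_\gamma]$ lies in $\fq\cap\fl(\zeta')\cap\fn$, so it vanishes by Lemma \ref{levi}. Hence $\langle\gamma,\sigma\gamma\rangle\ge0$, that is, $|\gamma|^2\le2|\beta|^2$.

Again by Lemma \ref{levi}, $\fq\cap\fg^{2\beta}$ is not contained in $\fl(\zeta')$. So $\fa$ has a root $\delta=2\beta+\delta'$ with $0\ne\delta'\perp\fa_1$. The nilpotent element $[Y_\delta,\tau Y_\delta]$ lies in $\fq'\cap\fl_0=\fa_1\oplus(\fg_3\cap\fl_0)$, so it vanishes. Hence $\langle\delta,\tau\delta\rangle\ge0$, and
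$$|\delta|^2\ge8|\beta|^2\ge4|\gamma|^2.$$
The root system of $\fa$ is irreducible or a sum of two isometric irreducible ones. So it is of type BC, and $2\gamma$ is a root. We may then assume that $E$ is a multiple of $Y_{2\gamma}-\sigma Y_{2\gamma}\notin\fp(\eta)$. This contradicts Lemma \ref{two} (i).

\smallskip
{\it Case 3}: $\lambda\notin\br\beta$. We may assume that $E$ has weight $\lambda$. Take $u\in R_0$ from Lemma \ref{factor} with a regular dominant $\xi\in\fa_1$. The vectors $W$ and $\theta W$ generate a subalgebra $\mathfrak{sl}(2,\br)$ of $\fh$. Let $K_\beta\subset K_H$ be its circle group. Since $\beta$ is simple, $\Ad(K_\beta)E\subset\fn_0$.

Write $e_1=A_\beta+A$ with $0\ne A_\beta\in\br\beta$ and $\beta(A)=0$. By the Cartan decomposition of $SL(2,\br)$,
$$\exp(-\rho A_\beta)=k_1\exp(-cW)k_2^{-1},\qquad k_1,k_2\in K_\beta,$$
where $c\to\infty$ as $\rho\to\infty$.

For $k\in K_\beta$ and $s$ near $1$ we have $u\exp(-sE)k\in D\subset H'R_0$. Hence the compact set $uK_\beta$ lies in the open set $H'R_0$. So $uk_1=h'r_0$, where $h'\in H'$ and $r_0$ stays in a compact subset of $R_0$. By \eqref{sum} for $\fu=\fl_0$, the compact group $K_H\cap L_0$ has an open orbit on the connected flag manifold $L_0o$, so it is transitive there. Multiplying $r_0$ on the left by an element of this group, we may assume $r_0^{-1}o\in N_0o$. By \eqref{rs} the element
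$$r={h'}^{-1}r_sk_2=r_0\exp(-s\Ad(k_1)^{-1}E)\exp(-\rho A)\exp(-cW)$$
lies in $R_0\cap\mathcal U$, and $r^{-1}o\in N_0o$.

Taking the $\fg^\beta$-component of $\log n$ is a homomorphism $N_0\to\fg^\beta$. It induces a continuous map
$$\psi:N_0o\to\fg^\beta/(\fg^\beta\cap\fp(\eta)).$$
This map is invariant under $\exp\br A$ and under $\exp(\br\Ad(k_1)^{-1}E)$. Therefore
$$\psi(r^{-1}o)=cW+\psi(r_0^{-1}o),$$
which is unbounded as $s\to1$. Since $N_0o$ is closed in $Ro$, this contradicts \eqref{star}. \hfill$\square$

\section{Proof of the theorems}

Suppose that the eigenvalues of $\ad\,\zeta$ on an irreducible submodule of $\fq$ are all $\ge0$ or all $\le0$. The conormal space $\fn(\eta)\cap\fq$ of $S$ lies in $\fn\cap\fq$. So it is zero or contained in one of the $B$-isotropic spaces $V_\pm$. Hence $Q_S\ne H$. With the mirror statement we obtain:
\begin{equation}\label{semi}
\mbox{if $\ad\,\zeta|_V$ and $\ad\,\zeta'|_{V'}$ are both semidefinite, then $S$ is exceptional.}
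\end{equation}

\noindent{\it Proof of Theorem \ref{escape}.} \
By Proposition \ref{key} and \eqref{semi}, a non-exceptional orbit is stable at no generic point. Stability is an open condition, so by Proposition \ref{dense} it is stable at no point of $\p D$. \hfill$\square$

\begin{lemma}\label{trans}
If $S$ is non-exceptional and $x$ is generic, then $xS$ and $S'$ are transversal at some common point.
\end{lemma}

\begin{proof}
By \eqref{semi} and the mirror we may assume that $\ad\,\zeta$ has a negative eigenvalue on $V$. After a conjugation we have $[\zeta,E]=mE$ with $m<0$, so $F\in\fn$. By Lemma \ref{factor} we may replace $x$ by $(\exp F)u$ with $u\in R$. For $s$ near $1$ we have $(\exp sF)u\in R\cap D$, so $u^{-1}\exp(-sF)o\in S_R$ by Proposition \ref{iso} (iii). Since $S_R$ is $N$-invariant, this holds for $s=1$ too. Thus $o\in xS\cap S'$. By Lemma \ref{cell} (i) the conormal space of $xS$ at $o$ lies in $\Ad(x)\fn=\fn$, and $\fn\cap\fq'=0$.
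\end{proof}

\noindent{\it Proof of Theorems \ref{main} and \ref{main2} for non-exceptional $S$.} \
The connected open set $D$ lies in $C(S)$ by Proposition \ref{iso}. By Theorem \ref{escape} and Lemma \ref{persist} (a), the orbits $xS$ and $S'$ have no transversal common point if $x\in C(S)\cap\p D$. So $C(S)$ contains no generic point, by Lemma \ref{trans}. By Proposition \ref{dense}, ${\rm Int}\,C(S)$ does not meet $\p D$. This proves Theorem \ref{main}. Under the conditions of Theorem \ref{main2}, Lemma \ref{persist} (b) and (c) give $C(S)\cap\p D=\emptyset$.

The same argument shows that $C(S)\cap\p D$ is always nowhere dense in $\p D$, because the existence of a transversal common point is an open condition on $x$. \hfill$\square$

\bigskip
For the exceptional orbits we need one more lemma.

\begin{lemma}\label{proper}
Suppose that $\zeta'\ne0$, and that $\zeta=0$ or else $\fq$ is reducible and $\ad\,\zeta\ge0$ on $V_+$. If $h_n\in H$ and $\bigcup_nh_nI$ is relatively compact in $S$, then the sequence $h_n$ is bounded.
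\end{lemma}

\begin{proof}
Take $\fa_1\ni\zeta$. By the Cartan decomposition of $H$ we may assume $h_n=\exp A_n$ with $A_n\in\fa_1$. Suppose that $|A_n|\to\infty$ and $A_n/|A_n|\to A$. For $w\in N_{K_H}(\fa_1)$ and $k\in K_H\cap L$, the points $\exp(wA_n)ko$ stay in a compact subset of $S_L$. By Lemma \ref{cell} (ii) the vectors $\Ad(\exp wA_n)\Ad(k)\zeta'$ are bounded. Since $|\Ad(\exp Y)v|^2\ge2|[Y,v]|^2$ for $Y,v\in\fm$, we get
$$[wA,\Ad(k)\zeta']=0.$$
If $\zeta=0$, this contradicts Lemma \ref{comm}.

In the other case $Z\in\fl$, so $\zeta'=[Z,[Z,\zeta']]\in[\fl,\fl]$. Choose a minimal $\sigma$-stable ideal $\fl_j$ of $[\fl,\fl]$ with $\zeta'_j\ne0$. Then $Z_j\ne0$ and $V_+\cap\fl_j\ne0$, and Lemma \ref{comm} for $\fl_j$ gives $(wA)_j=0$. A weight of $V_+\cap\fl_j$ vanishes on $\zeta$. Since $\ad\,\zeta\ge0$ on $V_+$, it is a convex combination of extremal weights of $V_+$ vanishing on $\zeta$. One of these, say $\lambda$, is nonzero on $Z_j$, and therefore $\lambda\in\fl_j$. So $\lambda(wA)=0$ for all $w$. Hence $A$ acts trivially on $V_+$ and $V_-$, which contradicts $|A|=1$.
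\end{proof}

\noindent{\it Proof of Theorems \ref{main} and \ref{main2} for exceptional $S$.} \
Write $Q=Q_S$ and $Q'=Q'_S$. We show that the connected set $D(S)$ is open in $G$, contained in $C(S)$ and closed in $C(S)$. Kind (a) of Remark \ref{types} is trivial, and (b) is the mirror of (b$'$).

\smallskip
{\it Kind} (b$'$). Here $S$ is open and $S'=Q'o=I$. Since $\fn(\eta)\cap\fq=0$, the element $\zeta$ centralizes $\fq\cap\fl(\zeta')$, which contains $Z'$. So $\zeta\in\fh'\cap\fg_1=0$. The set $C(S)=\{x\mid x^{-1}I\subset S\}$ contains $Q'H$, which is open because $\sigma Z'=-Z'$. If $q'_nh_n\to x\in C(S)$, then $h_n^{-1}I\to x^{-1}I\subset S$. So $h_n$ is bounded by Lemma \ref{proper}, and $x\in Q'H$.

\smallskip
{\it Kind} (c). Choose the signs of $Z$ and $Z'$ so that $Q=H\exp V_+$ and $Q'=H'\exp V'_+$. The algebra $\fg$ is simple, since otherwise $\fh$ would have no center.

Write $Z'=v-\theta v$ with $v\in V_+$. The vector $[v,\theta v]\in\fg_1$ is fixed by $K_H$, so it is central in $\fh$. It acts on the irreducible module $V_+$ by a scalar, and is therefore a nonzero multiple of $Z$. Thus $Z,v,\theta v$ span a copy of $\mathfrak{sl}(2,\br)$. Comparing eigenvalues, we see that $(2Z,2Z',2[Z,Z'])$ is a triple, with $E=2v$. So $\exp2v$ conjugates the groups $H\exp V_\pm$ to $Q$ and $Q'$. Hence $M=Q\cap Q'$ is a conjugate of $H$, and $Q$ and $Q'$ are the opposite connected parabolic subgroups defined by $\pm Z_M$, where $Z_M=\Ad(\exp2v)Z$.

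The set $I$ is compact and open in $Qo\cap Q'o$, so it is $M$-invariant. It contains a fixed point $z$ of $\exp\br Z_M$. A point of $Qz\cap Q'z$ flows to $Mz$ in both time directions, so it lies in $Mz$. Hence
$$Qo\cap Q'o=Mo=I.$$
For $x=q'q\in Q'Q$ the set $xS\cap S'$ is thus an open subset of the connected set $q'I$. Therefore
\begin{equation}\label{crit}
q'q\in C(S)\iff q^{-1}I\subset S\mbox{ and }q'I\subset S'.
\end{equation}
If $h'q=q'h$ with $h'\in H'$ and $h\in H$, then ${h'}^{-1}q'=qh^{-1}\in M$. So $D(S)=H'MH$ is equal to the open set $H'Q\cap Q'H$. By \eqref{crit} it lies in $C(S)$. On this set $xS\cap S'=q'I$ depends continuously on $x$, so $S$ is stable at all points of $D^{cl}\cap D(S)$.

Take a minimal triple of type $(V_-,V'_-)$ with $e_3\in\ft$. The point $\exp F$ is generic by Lemma \ref{triple} (iii). It lies in $Q$, and by \eqref{s3} also in $Q'H$. So Proposition \ref{key} gives $\ad\,\zeta\ge0$ on $V_+$ and $\ad\,\zeta'\ge0$ on $V'_+$. Also $\zeta\ne0\ne\zeta'$, since $S$ and $S'$ are not open. Hence Lemma \ref{proper} and its mirror apply.

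Now let $x_n=h'_nm_nh_n\in H'MH$ tend to $x\in C(S)$. We first show that $x\in Q'Q$. The Lie algebras of $xQx^{-1}$ and $Q'$ contain a common maximal $\br$-split abelian subalgebra $\fa$. They are defined by elements $Z_1\in\Ad(xQ)Z_M$ and $Z_2\in-\Ad(Q')Z_M$ of $\fa$. Put $\delta=Z_1+Z_2$. The compact set $xS\cap S'$ is open in $xQo\cap Q'o$, so it is invariant under the identity component of $xQx^{-1}\cap Q'$. In particular it contains a fixed point of $\exp\fa$.

Write such a fixed point as $go$ with $\eta_1=\Ad(g)\eta\in\fa$. The fixed points of $\exp\br Z_M$ in $Qo$, and also those in $Q'o$, form the set $Mo$. Hence $B(Z_1,\eta_1)=B(Z_M,\eta)=-B(Z_2,\eta_1)$. So $B(\delta,\eta_1)=0$ for every fixed point in $xS\cap S'$.

Let $\alpha$ be a root of $\fa$ with $\alpha(\delta)>0$. Since $\alpha(Z_i)\in\{0,\pm1\}$, we have $\alpha(Z_1),\alpha(Z_2)\ge0$. So the root subgroup of $\alpha$ preserves $xS\cap S'$. If $\alpha(\eta_1)<0$, the closure of its orbit through $go$ contains the fixed point corresponding to $s_\alpha\eta_1$. But $B(\delta,s_\alpha\eta_1)>0$, which is impossible. Thus $\delta$ and $\eta_1$ are orthogonal vectors in one closed Weyl chamber of an irreducible root system. Since $\eta_1\ne0$, we get $\delta=0$. So $x$ lies in the open cell $P(Z')P(Z)$. The set $Q'Q$ is a connected component of this cell and contains all $x_n$, hence $x\in Q'Q$.

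We can now write $x=q'q$ and $x_n=q'_nq_n$ with $q'_n\to q'$ and $q_n\to q$. By \eqref{crit},
$$h_n^{-1}I=q_n^{-1}I\to q^{-1}I\subset S\mand h'_nI=q'_nI\to q'I\subset S'.$$
By Lemma \ref{proper} and its mirror, $h_n$ and $h'_n$ are bounded. Hence $x\in H'MH$. \hfill$\square$

\section{$Sp(2,\br)$-case}

Let $G=Sp(2,\br)$ act on the three-dimensional manifold $X$ of Lagrangian planes in $\br^2\oplus\br^2$. For a symmetric $2\times2$ matrix $A$ put $L_A=\{(v,Av)\mid v\in\br^2\}$, and put $L_\infty=0\oplus\br^2$. Let $H$ and $H'$ be the identity components of the stabilizers of the pairs $(L_1,L_{-1})$ and $(L_0,L_\infty)$. This pair is of Cayley type.

There are ten $H$-orbits $S(a,b)$ on $X$. They pass through the planes $L_{{\rm diag}(a,b)}$, where $\{a,b\}$ is an unordered pair from the cyclically ordered set $\{1,\infty,-1,0\}$, repetition being allowed. The dual orbits pass through the same planes. For $x\in G$ write $xL_1=L_{A_+}$ and $xL_{-1}=L_{A_-}$ whenever this is possible. Up to the symmetries of the four points, $D(S)$ is the identity component of the set given in the following table.

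\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
orbit & kind & condition on $x$\\
\hline
$S(1,-1)$, $S(0,\infty)$ & non-exceptional & $A_+>0>A_-$\\
$S(1,1)$ & (b) & $A_+>0$\\
$S(\infty,\infty)$ & (b$'$) & $A_+>A_-$\\
$S(1,\infty)$ & (c) & $A_+>0$ and $A_+>A_-$\\
\hline
\end{tabular}
\end{center}
\medskip

The first line is the crown $D$. The last line can be seen directly. The orbit $S=S(1,\infty)$ is open in the set of planes meeting $L_1$ in a line, and $S'$ is open in the set of planes meeting $L_\infty$ in a line. Both are two-dimensional. Let $x$ lie in the identity component of $\{A_+>A_-\}$. Then
$$xS\cap S'=\{\br(v,A_+v)\oplus(0\oplus v^\perp)\mid v\in\br^2,\ {}^tvA_+v>0\}.$$
This set is non-empty and compact exactly when $A_+>0$. It does not depend on $A_-$, and nothing happens to it when $A_-$ ceases to be negative definite. So $C(S)_0$ is strictly larger than $D$, although $S$ is neither open nor closed.

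\end{document}
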